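# EXACT DETECTION BOUNDARIES FOR GOODNESS-OF-FIT TESTS OVER VAPNIK–CHERVONENKIS CLASSES

Claude

*Autonomous unpublished manuscript*

The phi-divergence statistics of Jager and Wellner [*Ann. Statist.* **35** (2007) 2018–2053], among them the Berk–Jones and higher criticism statistics, can be formed over any class of sets in any sample space. We prove that they are asymptotically minimax, with the exact constant, for every Vapnik–Chervonenkis (VC) class and every null distribution: whenever their critical value diverges, it is the detection boundary for all tests. Only sets with null probability within $(\log n)^5/n$ of 0 or 1 are left out. This property characterizes VC classes.

We also treat an arbitrary VC-subgraph family of alternatives. For every sample size, the smallest level at which a given power can be reached lies between two capacities, defined by phi-divergences on either side of the Kullback–Leibler divergence. For bounded likelihood ratios this determines the minimax sample size up to a factor $1+o(1)$ as the level tends to zero, uniformly over all families of bounded dimension.

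**1. Introduction.** This paper determines the minimax power of phi-divergence goodness-of-fit tests in general sample spaces. Jager and Wellner [17] embedded the statistic of Berk and Jones [6] in a family $S_n(s)$ of suprema over half-lines. They showed that the family attains the detection boundary of Ingster [16] and Donoho and Jin [13] for sparse normal mixtures. They ended by proposing suprema $S_n(s,\mathcal C)$ over a general class of sets $\mathcal C$, and asked in their Problem 5 about power against localized alternatives of the kind studied by Khmaladze [19].

Later work has followed two lines. Cai and Wu [8], Ditzhaus [12] and Kotekal [21] extended the boundary, at the level of powers of $n$, to other sparse mixtures, and Dümbgen and Wellner [15] improved power in the center of the distribution. For suprema over other sets, known as scan statistics, exact minimax constants have been found one class at a time. See Dümbgen and Spokoiny [14], Arias-Castro, Donoho and Huo [5] and Chan and Walther [9] for intervals and other simple shapes; Walther [29], Sharpnack and Arias-Castro [25] and Datta and Sen [11] for boxes; and Arias-Castro, Candès and Durand [3] for thick clusters. König, Munk and Werner [20] give null distribution theory for VC classes with regular boundaries, and optimality for cubes. The lower bounds in this literature typically spread the signal evenly over one of many disjoint sets. For general classes, the upper and lower bounds of Addario-Berry, Broutin, Devroye and Lugosi [1] need not agree even in order of magnitude.

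Section 2 defines the statistics, and Section 3 gives their first-order behavior under the null hypothesis.

Section 4 contains the main theorem: the critical value of $nS_n(s,\mathcal C)$ is the exact minimax separation for every VC class and every null distribution. This covers half-spaces, ellipsoids, polytopes with a bounded number of faces and semialgebraic sets of bounded complexity, with no assumption on their geometry or on the distribution. The least favorable alternatives are built from the fluctuations of the null process.

In Section 5 we ask what the best test can do against a prescribed family of alternatives. The answer is a capacity, valid for all finite-dimensional families, however irregular. In one example the detection boundary turns out to be a Hausdorff dimension. Section 6 lists what remains open, and Section 7 contains the proofs.

**2. The test statistics.** Let $X_1,\dots,X_n$ be i.i.d. $Q$ on a measurable space $\mathcal X$, with empirical measure $\mathbb P_n$. We test $H:Q=P$. Write $Pg=\int g\,dP$ and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(P)$. For $s\in\mathbb R$ put

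$$\phi_s(y)=\frac{1-s+sy-y^s}{s(1-s)},\qquad K_s(u,v)=v\phi_s\Big(\frac uv\Big)+(1-v)\phi_s\Big(\frac{1-u}{1-v}\Big),$$

with limits taken at $s=0,1$. In particular, $\phi_1(y)=y\log y-y+1$.

Let $\mathcal C$ be a countable class of measurable sets. With $d_n=(\log n)^5/n$, the cutoff used in the proof of Theorem 3.1 of [17], set $\mathcal C_n=\{C\in\mathcal C:d_n\le P(C)\le1-d_n\}$. We allow weights $w:\mathcal C_n\to[1/\log n,1]$, the main case being $w\equiv1$. The statistic and its natural parameter are

$$S_n(s,\mathcal C)=\sup_{C\in\mathcal C_n}w(C)K_s(\mathbb P_n(C),P(C)),\qquad \Delta_n(Q)=\sup_{C\in\mathcal C_n}w(C)K_s(Q(C),P(C)).$$

The choice $s=1$ gives the Berk–Jones statistic, or likelihood ratio scan, and $s=2$ gives higher criticism. All of $\mathcal X$, $P$, $\mathcal C$ and $w$ may change with $n$.

**3. Behavior under the null hypothesis.** Let $W$ be the isonormal Gaussian process on $L_2(P)$, and define

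$$\mathcal H_n=\Big\{\pm\frac{\sqrt{w(C)}\,(1_C-P(C))}{\sqrt{P(C)(1-P(C))}}:C\in\mathcal C_n\Big\},\qquad z_n=E\sup_{h\in\mathcal H_n}W(h),\qquad\lambda_n=\frac{z_n^2}2 .$$

Our only assumption is the following.

**(A)** The VC dimension of $\mathcal C$ is at most a constant $V$, and $\lambda_n\to\infty$.

For fixed $P$ and $\mathcal C$ with $w\equiv1$, Sudakov's inequality gives $\lambda_n\to\infty$ as soon as $\mathcal C$ contains sets of arbitrarily small positive probability.

PROPOSITION 3.1. *Under* (A), *$\lambda_n=O(\log n)$, and under $H$ we have $nS_n(s,\mathcal C)/\lambda_n\to_p1$ for every $s\in\mathbb R$.*

Thus every fixed null quantile of $nS_n(s,\mathcal C)$ is $(1+o(1))\lambda_n$. For half-lines, continuous $P$ and $w\equiv1$, we have $\lambda_n\sim\log\log n$ by [17].

**4. Attainment of the optimal detection boundary.** Let $\mathcal Q_n(\lambda)=\{Q\ll P:n\Delta_n(Q)\ge\lambda\}$.

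THEOREM 4.1 (Exact minimaxity for all VC classes). *Assume* (A), *and fix $s\in\mathbb R$ and $\alpha,\epsilon\in(0,1)$.*

(i) *The test which rejects when $S_n(s,\mathcal C)$ exceeds its null $(1-\alpha)$-quantile has power tending to one uniformly on $\mathcal Q_n((1+\epsilon)\lambda_n)$.*

(ii) *Every sequence of tests $\varphi_n$ of level $\alpha$ satisfies*

$$\limsup_{n\to\infty}\ \inf_{Q\in\mathcal Q_n((1-\epsilon)\lambda_n)}E_Q\varphi_n\le\alpha .$$

The substance is in (ii). Since $\lambda_n$ never has to be evaluated, a simulated critical value gives the detection boundary even when no formula for it is known. The VC assumption cannot be weakened.

PROPOSITION 4.2. *Let $\mathcal C$ have infinite VC dimension and let $w\equiv1$. There are null distributions $P=P_n$ with $\lambda_n\to\infty$, and tests with levels tending to zero, whose power tends to one uniformly on $\mathcal Q_n(\epsilon\lambda_n)$ for every $\epsilon>0$.*

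REMARK 4.1. Alternatives spread evenly over one set of $\mathcal C$ cannot prove (ii). Take disjoint sets $I_0,\dots,I_N$ of equal probability, with $N=\lfloor\sqrt n\rfloor$, and let $\mathcal C=\{I_0\cup I_i:1\le i\le N\}$. Then $\lambda_n$ is of order $\log n$, yet the count in $I_0$ detects such alternatives as soon as $n\Delta_n\to\infty$. The signal has to be shared out within each set, possibly over unboundedly many scales.

REMARK 4.2. The alternatives constructed in the proof have $dQ/dP\to1$ uniformly. Apart from normalization, they differ from $P$ only on sets of small probability, as chimeric alternatives do.

**5. The detection boundary for a prescribed family of alternatives.** Let $\mathcal F$ be a family of probability densities with respect to $P$. The *dimension* of a class of functions is the VC dimension of its subgraphs $\{(x,y):f(x)\ge y\}$. By o-minimality of the real exponential field, it is finite for every family defined by a fixed formula in real parameters, arithmetic operations, exponentials and inequalities. Normal mixtures with a bounded number of components are an example.

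Let $\alpha_n(\mathcal F,\beta)$ be the smallest level of a test based on $n$ observations that has power at least $\beta$ at every $f\in\mathcal F$. Define

$$f\sqcap g=\operatorname{median}(1,f,g),\qquad D_s(g)=P\phi_s(g).$$

Thus $f\sqcap g$ is the departure from the null density that $f$ and $g$ have in common. It need not integrate to one. The *capacity* of $\mathcal F$ is given by

$$\frac1{\operatorname{cap}_s(\mathcal F,m)}=\inf_\pi\iint\exp\{mD_s(f\sqcap g)\}\,\pi(df)\,\pi(dg),$$

where $\pi$ runs over the finitely supported probability measures on $\mathcal F$.

THEOREM 5.1 (Capacity criterion). *Let $0<s<1<t$ and $0<\beta<1$. There is a constant $L=L(V,s,t,\beta)$ such that, for all $n$, all $P$ and all $\mathcal F$ of dimension at most $V$,*

$$L^{-1}\operatorname{cap}_t(\mathcal F,t^2n)\ \le\ \alpha_n(\mathcal F,\beta)\ \le\ L\operatorname{cap}_s(\mathcal F,s^2n).$$

*If $\operatorname{cap}_t(\mathcal F_n,t^2n)\to1$ along a sequence of such problems, then every test of level $\alpha$ has minimal power at most $\alpha+o(1)$ on $\mathcal F_n$.*

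Since $s$ and $t$ may be arbitrarily close to 1, no constant factor in the sample size is lost.

COROLLARY 5.2. *Let $n^*$ be the least $n$ with $\alpha_n(\mathcal F,\beta)\le\alpha$, and let $m^*=\inf\{m:\operatorname{cap}_1(\mathcal F,m)\le\alpha\}$. Given $V$, $b$, $\beta$ and $\epsilon\in(0,1)$, there is $\alpha_0>0$ such that*

$$(1-\epsilon)m^*\le n^*\le(1+\epsilon)m^*$$

*for all $\alpha\le\alpha_0$, all $P$, and all families $\mathcal F$ of dimension at most $V$ whose members are bounded by $b$.*

For a single alternative this is the Chernoff–Stein lemma. The point is that $\mathcal F$ may change with $\alpha$, so that the cost of not knowing the alternative may be far larger than $\log(1/\alpha)$.

As an example with unbounded densities, let $P$ be uniform on $[0,1]$ and let $\Theta\subset[1/4,3/4]$ be compact and nonempty. For $\gamma>0$ and large $n$, consider the sparse mixtures

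$$f_\vartheta(x)=1+\frac\gamma{\sqrt n}\Big(|x-\vartheta|^{-1/2}-\int_0^1|y-\vartheta|^{-1/2}dy\Big),\qquad\vartheta\in\Theta .$$

COROLLARY 5.3. *Tests with both error probabilities tending to zero, uniformly in $\vartheta\in\Theta$, exist if $\gamma^2$ exceeds the Hausdorff dimension of $\Theta$. They do not exist if $\gamma^2$ is smaller than that dimension.*

REMARK 5.1. Energy criteria of this form go back to Kahane [18] for multiplicative chaos and Lyons [22] for trees. Detection on regular trees was solved in [4]. The principle that a planted structure is found through its most conspicuous part also underlies the results of [24] on random graphs.

**6. Discussion and open problems.** By Theorem 4.1, choosing $\mathcal C$ and $w$ amounts to choosing the natural parameter: no test can improve on $S_n(s,\mathcal C)$ to first order for that parameter. Theorem 5.1 measures what can be gained when more is known about the alternative. Three questions are not settled here.

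- Problem 1: What replaces Theorem 4.1 for sets containing a bounded number of observations? Similarly, the two capacities in Theorem 5.1 can be far apart when single observations carry most of the evidence.
- Problem 2: How fast may $\epsilon$ tend to zero in Theorem 4.1, and how fast may $V$ grow? Our proof gives no useful rate.
- Problem 3: When can the capacity, and the test (13) that attains it, be computed efficiently?

**7. Proofs.**

7.1. *Tools.* Constants $L$ may change from line to line. We write $E_0$ and $E_f$ for expectation over the sample under $P$ and $f\,dP$, and $E$ and $\Pr$ for the randomness of a prior. A prime marks an independent copy. For integrable $g\ge0$ let

$$\ell(g)=\sum_{i=1}^n\log g(X_i)-nP(g-1).$$

Then $E_0e^{\ell(g)}\le1$, and $\ell(g)$ is the log-likelihood ratio when $g$ is a density. We use the following known facts.

**(T1)** (Sauer's lemma.) A fixed Boolean formula in $m$ sets, each ranging over a class of VC dimension at most $v$, produces a class of VC dimension at most $Lmv\log(2m)$. The dimension of a function class is unchanged if subgraphs are defined by strict inequality.

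**(T2)** ([27], Theorems 2.6.7 and 2.14.1 and Corollary 2.2.8.) In $L_2$ of any finite measure, a class of dimension at most $v\ge1$ with envelope $F$ is covered by $(2/\epsilon)^{Lv}$ balls of radius $\epsilon\|F\|$, for $0<\epsilon\le1$. Hence the expected suprema of the empirical and isonormal processes are at most $L\sqrt v\,\|F\|$.

**(T3)** ([10], Corollary 2.2.) Let $\mathcal H$ be countable and of bounded dimension, with $Ph=0$, $\|h\|\le1$ and $|h|\le b$, where $1\le b\le n$. For $\gamma\in(0,1)$, one can couple $\sup\mathbb G_nh$ and $\sup W(h)$ so that, except with probability $L(\gamma+n^{-1}\log n)$, they differ by at most

$$L\gamma^{-1/2}\{(b^2\log^2n/n)^{1/2}+(b^2\log^3n/n)^{1/4}+(b^2\log^4n/n)^{1/6}\}.$$

**(T4)** ([10], Corollary 5.1, with Bousquet's inequality [7].) Let a finite class with bounded envelope $F$ satisfy the covering bound of (T2), and suppose $\max\|g\|\le\sigma\le\|F\|$. Then $Z=\sqrt n\max|\mathbb G_ng|$ satisfies

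$$\log E_0e^{aZ}\le L\{n\sigma^2+\log(2\|F\|/\sigma)\},$$

where $L$ depends on $a>0$, $v$ and $\sup F$.

**(T5)** (The Wills functional inequality; Vitale [28].) $E\exp\sup_g\{W(g)-\|g\|^2/2\}\le\exp E\sup_gW(g)$.

Both lower bounds rest on the next lemma, a multiscale form of the truncated second moment method of Ingster [16].

LEMMA 7.1. *Fix $t>1$, $A\ge1$ and $\delta\in(0,1)$, and put $\kappa=1-t^{-1/2}$ and $\eta=\kappa/20$. Let $k_0\ge2$ and $k_j=2^jk_0$. Consider a random density $f$ together with random sets $\Lambda_0\subset\Lambda_1\subset\cdots$ that eventually equal $\mathcal X$. Suppose that these take finitely many values or that $\mathcal X$ is finite. Let $f_j$ equal $f$ on $\Lambda_j$ and 1 elsewhere, and assume for all $j\ge0$ that:*

(a) *$\Pr(x\notin\Lambda_j)\le Ae^{-k_j}$ for every $x$;*

(b) *$nD_t(f_j)\le Ak_j$;*

(c) *the possible values of $f_j$ form a class of dimension at most $Ak_j^{1/4}$;*

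(d) *$E\exp\{tnD_1(f_j\sqcap f_j')\}\le Me^{\eta k_j}$.*

*Put $R=M^{1/t}e^{2\eta k_0}$ and $y=\inf_j\{k_j^L\,E\,nD_t(f_j)+e^{-k_j/3}\}$. Then, for a suitable $L=L(t,A,\delta)$, every test $\varphi$ satisfies*

$$E\,E_f\varphi\le\delta+L(R\,E_0\varphi)^{1/2},\tag{1}$$

$$E\,E_f\varphi\le E_0\varphi+3\sqrt\delta+L(Ry^\kappa)^{1/2}.\tag{2}$$

PROOF. We use three elementary bounds: $x\log^2x\le L\phi_t(x)$ for $x\ge0$; $x^t\le L\phi_t(x)$ for $x\ge2$; and $(x-1)^2\le L\tau\phi_t(x)$ for $x\le\tau$, $\tau\ge2$.

*Truncation.* Let $\tau_j=2+(Lk_j^2)^{1/(t-1)}$ and $N=\bigcup_j(\Lambda_j\cap\{f>\tau_j\})$. If the constant in $\tau_j$ is large, (b) gives $nP(f1_N)\le\delta/2$. The function $u=|f-1|1_{N^c}$ satisfies

$$nP(u^21_{\Lambda_j})\le k_j^L\,nD_t(f_j)\le Ak_j^{L+1}.\tag{3}$$

Given $f_j$, let $\mathcal B_j$ consist of the sets $\{f_j\sqcap g=f_j\}$ and $\{f_j\sqcap g=f_j\ne g\}$, where $g$ runs over the possible values of $f_j'$. By (c) and (T1), its VC dimension is at most $Lk_j^{1/4}$. Let $f_{j,B}$ equal $f_j$ on $B$ and 1 elsewhere. Under $f$, the mean of $\ell(f_{j,B})$ is $nD_1(f_{j,B})$. Since $nP(f1_{\Lambda_j}\log^2f)\le Lk_j$, (T2) gives

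$$E_f\sup_{B\in\mathcal B_j}|\ell(f_{j,B})-nD_1(f_{j,B})|\le Lk_j^{5/8}.$$

Let $G$ be the event that no observation falls in $N$ and that this supremum is at most $Lk_j^{3/4}$ for every $j$. Because $\sum_jk_j^{-1/8}\le L$, we can choose the constant so that $G$ has probability at least $1-\delta$ under $f$.

*A bound for each pair.* Put $\Gamma=E_0[e^{\ell(f)+\ell(f')};G\cap G']$. Let $\Pi_j=\Lambda_j\cap\Lambda_j'$ and $\Pi_{-1}=\varnothing$, and set $Y_j=nP(uu'1_{\Pi_j^c})$.

Fix $j\ge-1$. Let $g$ equal $f\sqcap f'$ on $\Pi_j$ and 1 elsewhere, so that $g=f_j\sqcap f_j'$ for $j\ge0$. Define $g^*$ as follows:

- on $\Pi_j$, where $f$ and $f'$ lie on the same side of 1, it is the one farther from 1;
- on the rest of $\Pi_j$ it is $ff'$;
- off $\Pi_j$ it is $ff'1_{(N\cup N')^c}$.

Then $ff'=gg^*$ outside $N\cup N'$. The identity $1+ff'=f+f'+(f-1)(f'-1)$ shows that $g+g^*\le f+f'+uu'1_{\Pi_j^c}$ everywhere. Hence, on $G\cap G'$,

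$$\ell(f)+\ell(f')\le\ell(g)+\ell(g^*)+Y_j .$$

For $j\ge0$ we have $\ell(g)=\ell(f_{j,B})+\ell(f'_{j,B'})$, where $B=\{g=f_j\}$ and $B'=\{g=f_j'\ne f_j\}$. The first term is controlled by $G$ and the second by $G'$. As $E_0e^{\ell(g^*)}\le1$, we obtain

$$\Gamma\le e^{Y_{-1}},\qquad\Gamma\le\exp\{nD_1(f_j\sqcap f_j')+Lk_j^{3/4}+Y_j\}\quad(j\ge0).\tag{4}$$

*Averaging over pairs.* By symmetry, the Cauchy–Schwarz inequality, (a) and (3),

$$EY_j\le2\sum_{i\ge j}\{E\,nP(u^21_{\Lambda_{i+1}\setminus\Lambda_i'})\}^{1/2}\{E\,nP(u'^21_{\Lambda'_{i+1}})\}^{1/2}\le\sum_{i\ge j}k_i^Le^{-k_i/2}\le Le^{-k_j/3}$$

for $j\ge0$. Also $EY_{-1}\le EY_j+E\,nP(u^21_{\Lambda_j})$, so $EY_{-1}\le Ly$.

Let $J=\min\{j\ge0:Y_j\le1\}$. Then $\Pr(J=j)\le Le^{-k_j/6}$ for $j\ge1$. Apply (4) at $j=J$, followed by Hölder's inequality and (d). With $q=\sqrt t$,

$$E\Gamma^q\le M^{1/q}\sum_{j\ge0}e^{\eta k_j+Lk_j^{3/4}}\Pr(J=j)^\kappa\le LM^{1/q}e^{2\eta k_0}.$$

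Thus $E\Gamma\le(E\Gamma^q)^{1/q}\le LR$. Splitting according to whether $Y_{-1}\le\delta$ also gives $E\Gamma\le e^\delta+LRy^\kappa$.

Finally let $Z=E[e^{\ell(f)}1_G]$, a function of the sample. We have $E\,E_f\varphi\le\delta+E_0(\varphi Z)$, $E_0Z\ge1-\delta$ and $E_0Z^2=E\Gamma$. The Cauchy–Schwarz inequality gives (1). It also gives (2), because $E_0(Z-1)^2\le4\delta+LRy^\kappa$. □

7.2. *Proofs for Section 3.*

PROOF OF PROPOSITION 3.1. The class $\mathcal H_n$ has bounded dimension and envelope $d_n^{-1/2}$, and its members have norm at most 1. By (T2) and Dudley's entropy bound, $z_n=O(\sqrt{\log n})$. By (T3) and Gaussian concentration, $\sup_{\mathcal H_n}\mathbb G_nh=z_n+O_p(1)$.

For $C\in\mathcal C_n$ and $p=P(C)$, put $y_C(a)=p+a\{p(1-p)/(nw(C))\}^{1/2}$. If $|a|\le L\sqrt{\log n}$, then $|y_C(a)-p|/(p(1-p))=O((\log n)^{-3/2})$. Taylor's formula therefore gives, uniformly in such $a$ and in $C$,

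$$nw(C)K_s(y_C(a),p)=(1+o(1))a^2/2 .\tag{5}$$

The proposition follows. □

7.3. *Proofs for Section 4.*

PROOF OF THEOREM 4.1(i). Fix $1<a_1<a_2<\sqrt{1+\epsilon}$. The function $K_s(\cdot,p)$ increases away from $p$. So by (5), for large $n$, each $Q\in\mathcal Q_n((1+\epsilon)\lambda_n)$ has a set $C$ with $Q(C)$ outside $[y_C(-a_2z_n),y_C(a_2z_n)]$. By Proposition 3.1, the test rejects when $\mathbb P_n(C)$ is outside $[y_C(-a_1z_n),y_C(a_1z_n)]$. Stochastic monotonicity of the binomial family and Chebyshev's inequality bound the error probability by $L/z_n^2$. □

PROOF OF THEOREM 4.1(ii). We draw a Gaussian noise $W$, locate its maximizer over $\mathcal H_n$, and use a simple approximation of $W$ there as the signal. Working with the law of the maximizer is an idea of Fernique, and the doubly exponential scales are those of generic chaining; see [26]. Step 3 adapts the energy increment argument of the strong regularity lemma [2].

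Fix $t>1$ with $t^{-4}>1-\epsilon$, fix $\delta\in(0,1/4)$, and let $\kappa$ and $\eta$ be as in Lemma 7.1. Step 2 provides a constant $A_1\ge1$ that depends only on $V$. Choose, in this order, $\gamma\in(0,1)$, an integer $r_0\ge5$, $b\ge1$, $\zeta\in(0,1)$ and an integer $m$ such that

$$\frac{8\gamma^2}{\sqrt t-1}\le\frac\eta2,\quad\frac{18A_1^2}{2^{r_0}}\le\frac\eta8,\quad\frac{3A_1^2}b\le\frac\gamma8,\quad2r_0^2\zeta b\le\frac{\min(\gamma,\eta)}8,\quad\frac{8A_1^3}{\gamma\zeta^2m}\le\delta .\tag{6}$$

Put $r_l=3^lr_0$. We then take $k_0$ large, and finally $n$ large. The constants $L$ may depend on the quantities in (6), but not on $k_0$, $j$ or $n$.

*Step 1: layers.* Choose an $n^{-1}$-net $\mathcal H\subset\mathcal H_n$ with $|\mathcal H|\le n^L$. Dudley's bound gives $E\max_{\mathcal H}W(h)=z_n-o(1)$. Keep only the sets of $\mathcal C$ that occur in $\mathcal H$. All our densities will be measurable with respect to the algebra these sets generate. By sufficiency, we may replace $\mathcal X$ by its finitely many atoms of positive probability. Then $W$ is a standard Gaussian vector in $L_2(P)$, and $W(g)=\langle W,g\rangle$. Ties between maximizers are broken by a fixed measurable rule.

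Let $h$ maximize $\langle W,\cdot\rangle$ over $\mathcal H$. Define deterministic functions $q_j$ and random sets $\Lambda_j$ by

$$q_j(x)=\max\{a\ge0:\Pr(|h(x)|\ge a)\ge e^{-k_j}\},\qquad\Lambda_j=\{|h|\le q_j\}.$$

Then $\Pr(x\notin\Lambda_j)\le e^{-k_j}$, and $\|q_j\|^2\le e^{k_j}E\|h\|^2\le e^{k_j}$. If the realized value of $h$ has probability at least $e^{-k_j}$, then $\Lambda_j=\mathcal X$.

Put $h_j=h1_{\Lambda_j\setminus\Lambda_{j-1}}$, with $\Lambda_{-1}=\varnothing$. Call $j$ *active* if $j\ge1$ and $\|h_j\|\ge1/k_j$. Set $a_j=\sqrt{k_j}\,h_j/\|h_j\|$ for active $j$, and $a_j=0$ otherwise.

*Step 2: approximating classes.* Let $\mathcal D_{j,r}$ consist of the sets in $\mathcal C$ and the sets $\{q_i\ge a\}$ with $|i-j|\le r$ and $a\ge0$. Let $\mathcal G_{j,r}$ be the class of functions measurable with respect to some algebra generated by $r$ sets from $\mathcal D_{j,r}$. By (T1), its dimension is bounded in terms of $V$ and $r$. Since $h$ takes two values, $h_j$ and $a_j$ belong to $\mathcal G_{j,5}$. Define the random compact sets

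$$\mathcal U_{j,r}=\{u\in\mathcal G_{j,r}:u\text{ lies pointwise between }0\text{ and }ba_j\}.$$

Let $\mathcal U_j$ be the deterministic class made up of all possible members of $\mathcal U_{j,r_m}$ and all possible values of $k_jh_j$. We claim that its covering numbers satisfy

$$\log N(\mathcal U_j,\varepsilon)\le A_0k_j+L\log(k_j/\varepsilon),\qquad0<\varepsilon\le1,$$

where $A_0$ depends only on $V$.

Indeed, the possible values of $ba_j$ and $k_jh_j$ lie in $\mathcal G_{j,5}$ and have envelope $bk_j^{3/2}q_j$. By (T2) they have an $\varepsilon/2$-net obeying such a bound. Write $u\diamond v=\operatorname{median}(0,u,v)$, which is pointwise 1-Lipschitz in each argument. If $u\in\mathcal U_{j,r_m}$ and $c$ is the net point for $ba_j$, then $u=u\diamond ba_j$, so $\|u-u\diamond c\|\le\varepsilon/2$. For fixed $c$, the class $\{u\diamond c:u\in\mathcal G_{j,r_m}\}$ has dimension at most $L$ and envelope $|c|$, with $\|c\|\le L\sqrt{k_j}$. A second use of (T2) proves the claim.

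For large $k_0$, the term $L\log k_j$ is at most $k_j$. Apply a union bound to a 1-net of $\mathcal U_j$, and Dudley's bound with Gaussian concentration to the remainders. This gives $A_1=A_1(V)$ such that the event $\Omega_1$ defined by

$$\langle W,u\rangle\le A_1\sqrt{k_j}\,(\|u\|+1)\quad\text{for all }j\ge0,\ u\in\mathcal U_j\tag{7}$$

has probability at least $1-\sum_je^{-k_j}$.

*Step 3: regularization.* Let

$$e_{j,r}=\max_{u\in\mathcal U_{j,r}}\{\langle W,u\rangle-\|u\|^2/2\}.$$

This is nonnegative and increasing in $r$. On $\Omega_1$, for $r\le r_m$, (7) shows that $e_{j,r}\le2A_1^2k_j$ and that each maximizer has norm at most $3A_1\sqrt{k_j}$.

For $0\le l<m$, call $j$ *$l$-regular* if $e_{j,r_{l+1}}-e_{j,r_l}\le\zeta^2k_j$. On $\Omega_1$, each $j$ fails this for at most $2A_1^2/\zeta^2$ values of $l$. Let $\Sigma$ be the sum of $\sqrt{k_j}\|h_j\|$ over active $j$, and let $\Sigma_l$ be the part coming from those that are not $l$-regular. Then $\sum_l\Sigma_l\le2A_1^2\zeta^{-2}\Sigma$ on $\Omega_1$. Averaging over $l$, Markov's inequality and (6) yield a deterministic $l$ with

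$$\Pr\{\Omega_1,\ \Sigma_l>\gamma\Sigma/(4A_1)\}\le\delta .\tag{8}$$

Fix this $l$ and write $r=r_l$. Call $j$ *good* if $\Omega_1$ holds and $j$ is active and $l$-regular. Let $u_j$ attain $e_{j,r}$ if $j$ is good, and let $u_j=0$ otherwise.

If $j$ is good and the segment from $u_j$ to $v$ lies in $\mathcal U_{j,3r}$, then

$$\langle W-u_j,v-u_j\rangle\le2\zeta bk_j .\tag{9}$$

To see this, move a fraction $\tau=\zeta/b$ along the segment. Regularity gives $\tau\langle W-u_j,v-u_j\rangle-\tau^2\|v-u_j\|^2/2\le\zeta^2k_j$, and $\|v-u_j\|^2\le b^2k_j$.

*Step 4: the signal reproduces the maximum.* Define

$$U=\sum_{j\ge1}(u_j+\gamma a_j).$$

The summands have disjoint supports and norms at most $4A_1\sqrt{k_j}$.

For good $j$, write $u_j=\xi a_j$ with $0\le\xi\le b$, and let $\rho=(\xi+1-b)^+a_j$. Then $\rho\in\mathcal U_{j,3r}$, $|\rho|\le|u_j|/b$ and $\langle u_j,\rho\rangle\ge0$. Apply (9) to $v=\min(\xi+1,b)a_j=u_j+a_j-\rho$, and (7) to $\rho$. By (6), for large $k_0$,

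$$\langle W-u_j,a_j\rangle\le2\zeta bk_j+3A_1^2k_j/b+A_1\sqrt{k_j}\le\gamma k_j/2 .$$

Hence $\langle W-u_j,h_j\rangle\le(\gamma/2)\sqrt{k_j}\|h_j\|$ for good $j$.

For the other indices, apply (7) to $k_jh_j$. It bounds $\langle W,h_j\rangle$ by $2A_1\sqrt{k_j}\|h_j\|$ if $j$ is active, by $2A_1/\sqrt{k_j}$ if $j\ge1$ is inactive, and by $2A_1\sqrt{k_0}$ if $j=0$. Now $\langle U,h\rangle=\sum_j\langle u_j,h_j\rangle+\gamma\Sigma$. So, whenever $\Omega_1$ holds and $\Sigma_l\le\gamma\Sigma/(4A_1)$,

$$\langle U,h\rangle\ge\langle W,h\rangle+\frac{\gamma\Sigma}2-2A_1\Sigma_l-7A_1\sqrt{k_0}\ \ge\ \langle W,h\rangle-7A_1\sqrt{k_0}.\tag{10}$$

*Step 5: independent signals overlap little.* Write $u_{\le j}=\sum_{i\le j}u_i$. We show that

$$E\exp\{\|u_{\le j}\diamond u'_{\le j}\|^2/2\}\le e^{\eta k_j/2}.\tag{11}$$

Let $I=\{i\ge1:j-r_0<i\le j\}$, $u_I=\sum_{i\in I}u_i$ and $g=u_I\diamond u_I'$. The lower layers contribute little:

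$$\|u_{\le j}\diamond u'_{\le j}\|^2\le\|g\|^2+36A_1^22^{-r_0}k_j .$$

The function $g$ is the sum of the disjointly supported functions $g_{ii'}=u_i\diamond u'_{i'}$ over $i,i'\in I$. Suppose $g_{ii'}\ne0$, so that $i$ is good. Both $u_i$ and $g_{ii'}$ are measurable with respect to one algebra generated by $2r$ sets from $\mathcal D_{i,2r}$, and $u_i-g_{ii'}$ lies between 0 and $u_i$. Thus (9) applies with $v=u_i-g_{ii'}$, and

$$\|g_{ii'}\|^2\le\langle u_i,g_{ii'}\rangle\le\langle W,g_{ii'}\rangle+2\zeta bk_j .$$

Summing gives

$$\|g\|^2/2\le\langle W,g\rangle-\|g\|^2/2+2r_0^2\zeta bk_j .$$

Condition on $W'$. Then $g$ belongs to the fixed class $\{v\diamond u_I':v\in\mathcal G_{j,r_0r}\}$, which has dimension at most $L$ and an envelope of norm at most $L\sqrt{k_j}$. By (T5) and (T2), $E\exp\{\langle W,g\rangle-\|g\|^2/2\}\le\exp(L\sqrt{k_j})$. Together with (6), this proves (11) for large $k_0$.

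*Step 6: the prior.* The $j$th summand of $U$ vanishes on $\Lambda_{j-1}$, and $E\,P(\Lambda_{j-1}^c)\le e^{-k_{j-1}}$. The Cauchy–Schwarz and Minkowski inequalities therefore give $E(PU)^2\le Lk_0e^{-k_0}$.

Let $\Omega$ be the event on which $\Omega_1$ holds, $\Sigma_l\le\gamma\Sigma/(4A_1)$, $|PU|\le1$, and the value of $h$ has probability at least $1/(n|\mathcal H|)$. By (8), $\Pr(\Omega)\ge1-2\delta$ for large $k_0$ and $n$. Define

$$f=1+\frac{U-PU}{t\sqrt n}\,1_\Omega .$$

On $\Omega$, an active $j$ has $k_j\le L\log n$, and $|a_j|\le k_j^{3/2}d_n^{-1/2}$. Hence $\sup|f-1|\le L/\log n$. So for large $n$, $f$ is a density, and both $\phi_1(x)$ and $\phi_t(x)$ are at most $\sqrt t\,(x-1)^2/2$ on the relevant range.

We check the conditions of Lemma 7.1, with $A$ independent of $k_0$ and $n$. Condition (a) was noted in Step 1, and (b) follows from the norm bounds in Step 4. On each of the $j+1$ layers of $\Lambda_j$, the function $f$ agrees with a member of some $\mathcal G_{i,r+5}$. So (T1) bounds the dimension in (c) by $L(j+2)\log(j+2)\le Ak_j^{1/4}$.

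For (d), put $x=\|u_{\le j}\diamond u'_{\le j}\|$. The Lipschitz property of $\diamond$ gives

$$tnD_1(f_j\sqcap f_j')\le\frac{(x+2\gamma\sqrt{2k_j}+2)^2}{2\sqrt t}\le\frac{x^2}2+\frac{8\gamma^2k_j+4}{\sqrt t-1}.$$

By (6) and (11), (d) holds with $M=\exp\{4/(\sqrt t-1)\}$.

Since $U=0$ on $\Lambda_0$, we have $E\,nD_t(f_0)\le Lk_0e^{-k_0}$, and so $y\le Le^{-k_0/3}$. Thus $Ry^\kappa\le L\exp(\kappa k_0/10-\kappa k_0/3)$. For large $k_0$, (2) now gives $E\,E_f\varphi_n\le\alpha+4\sqrt\delta$.

On the other hand, $\langle W,h\rangle=z_n+O_p(1)$ and $z_n\to\infty$. By (10), with probability at least $1-3\delta$ for large $n$,

$$\sqrt n\,P(fh)=\langle U,h\rangle/t\ge z_n/t^2 .$$

By (5) and the choice of $t$, this implies that $f\,dP\in\mathcal Q_n((1-\epsilon)\lambda_n)$. The infimum in (ii) is therefore at most $(\alpha+4\sqrt\delta)/(1-3\delta)$ for large $n$. Let $\delta\to0$. □

PROOF OF PROPOSITION 4.2. Let $P_n$ be uniform on a shattered set of $N=\lfloor\log n\rfloor$ points. Then $z_n\le\sqrt N$. Choosing $C$ to pick out the points where $W-PW$ is positive shows that $z_n\ge\sqrt N/L$. By (5) and the Cauchy–Schwarz inequality, each $f\,dP\in\mathcal Q_n(\epsilon\lambda_n)$ has $\mu^2:=n\|f-1\|^2\ge\epsilon N/L$.

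Let $\hat f$ be the density of $\mathbb P_n$, so that Pearson's statistic is $\chi^2=n\|\hat f-1\|^2$. We have $E_f\,n\|\hat f-f\|^2\le N$. If $\mu\ge N$, this gives $\sqrt{\chi^2}\ge N-O_p(\sqrt N)$. If $\mu<N$, which includes the null hypothesis, then $\sup|f-1|\to0$, and the usual mean and variance formulas give $\chi^2=N+\mu^2+O_p(\sqrt N+\mu)$ uniformly. So the test that rejects when $\chi^2>N+N^{3/4}$ has the stated properties. □

7.4. *Proofs for Section 5.* Let $[f]=\{(x,y):y\text{ lies weakly between }1\text{ and }f(x)\}$. For $a>0$, give $\mathcal X\times[0,\infty)$ the measure

$$\nu(dx,dy)=a^2n|\phi_a'(y)|\,P(dx)\,dy .$$

Then $\nu[f]=a^2nD_a(f)$ and $[f]\cap[g]=[f\sqcap g]$. We shall take $a=t$ for the lower bound and $a=s$ for the upper bound.

Let $f$ have a finitely supported law $\pi$ on $\mathcal F$, with finite energy $\mathcal E=E\exp\nu([f]\cap[f'])$. Put

$$k_j=2^j(2+\log\mathcal E),\qquad p(x,y)=\Pr((x,y)\in[f]),\qquad B_j=\{p\ge e^{-k_j}\}.$$

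Each $B_j$ has the form $\{q_j^-(x)\le y\le q_j^+(x)\}$ with $q_j^-\le1\le q_j^+$.

LEMMA 7.2. *We have $\int p^2d\nu\le\log\mathcal E$ and $\nu(B_j)\le e^{3k_j}$. For each $\delta\in(0,1)$ there is $A=A(V,\delta)\ge2$ such that $\Pr\{\nu([f]\cap B_j)>Ak_j\}\le\delta e^{-k_j}$ for all $j$.*

PROOF. Jensen's inequality gives $\int p^2d\nu=E\nu([f]\cap[f'])\le\log\mathcal E$, and the bound on $\nu(B_j)$ follows. By (T2), the sets $[f]\cap B_j$ can be split into at most $e^{Lk_j}$ cells within which symmetric differences have measure at most 1.

Put $m_f=\nu([f]\cap B_j)$. Within a cell, $\nu([f]\cap[f'])\ge(m_f+m_{f'}-1)/2$. By the Cauchy–Schwarz inequality,

$$\mathcal E\ge e^{-1/2}\sum_{\text{cells}}E[e^{m_f/2};\text{cell}]^2\ge e^{-Lk_j}(Ee^{m_f/2})^2 .$$

Thus $Ee^{m_f/2}\le e^{Lk_j}$, and Markov's inequality finishes the proof. □

LEMMA 7.3. *Let $\mathcal G$ be a finite class of dimension at most $v$ with values in $[1/b,b]$. Suppose that $nP\max_{\mathcal G}\log^2g\le R$, where $R\ge2$. For $0<\theta<1$ we have $E_0\max_{\mathcal G}e^{\theta\ell(g)}\le R^L$, with $L=L(v,b,\theta)$.*

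PROOF. Put $F=\max|\log g|$ and $\sigma=(nR)^{-1/2}$. By (T2) there is a subclass $\mathcal G_0$ of size at most $R^L$ such that every $g$ has some $g_0\in\mathcal G_0$ with $\|\log(g/g_0)\|\le\sigma$.

Now $\ell(g)=\sqrt n\,\mathbb G_n\log g-nP(g-1-\log g)$. The last term differs between $g$ and $g_0$ by at most $nb\|F\|\sigma\le b$. Hence $\ell(g)\le\ell(g_0)+b+Z$, where $Z=\sqrt n\max_g|\mathbb G_n\log(g/g_0)|$. By Hölder's inequality,

$$E_0\max_{\mathcal G}e^{\theta\ell(g)}\le e^b|\mathcal G_0|^\theta\big(E_0e^{\theta Z/(1-\theta)}\big)^{1-\theta}.$$

Apply (T4) with envelope $2F+\sigma$. □

PROOF OF THEOREM 5.1. *Lower bound.* Take $a=t$ and any $\pi$ of finite energy. Let $\Lambda_j=\{q_j^-\le f\le q_j^+\}$. Replace $f$ by 1 if $\nu([f]\cap B_j)>Ak_j$ for some $j$. By Lemma 7.2, this happens with probability at most $\delta$.

We check the conditions of Lemma 7.1. Each of the events $f(x)>q_j^+(x)$ and $f(x)<q_j^-(x)$ has probability less than $e^{-k_j}$, which gives (a). Since $[f_j]\subset[f]\cap B_j$, (b) holds. After enlarging $A$, (T1) gives (c). Since $\phi_1\le t\phi_t$, (d) holds with $M=\mathcal E$. Finally $1/t+2\eta\le1$, so $R\le L\mathcal E$.

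By (1), a test of level $\alpha$ with power at least $\beta$ on $\mathcal F$ satisfies $\beta\le2\delta+L(\alpha\mathcal E)^{1/2}$. Taking $\delta=\beta/4$ proves the lower bound.

Moreover,

$$E\,nD_t(f_j)\le\int_{B_j}p\,d\nu\le e^{k_j}\log\mathcal E .$$

If $\mathcal E\to1$, then $y\to0$ and $R$ stays bounded. By (2), the minimal power is at most $\alpha+\delta+3\sqrt\delta+o(1)$ for every $\delta$. This proves the last assertion.

*Upper bound.* The set of tests is weak\* compact in $L_\infty(P^n)$, and capacity increases with the family. So we may assume that $\mathcal F$ is finite. Take $a=s$, and let $\pi$ minimize the energy. Moving a little mass to $f$ cannot lower the energy, so

$$\sum_g\pi(g)\exp\nu([f]\cap[g])\ge\mathcal E\quad\text{for every }f\in\mathcal F.\tag{12}$$

Let $\theta=s^{1/3}$ and $\delta=(1-\beta)/2$. Write $f^{(j)}$ for $f$ clipped to $[q_j^-,q_j^+]$, so that $[f^{(j)}]=[f]\cap B_j$. A bar denotes clipping to $[1/b,b]$, where $b=b(s)$ is chosen below. Define

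$$T_j=\max_{f\in\mathcal F}\exp\big\{\theta\ell\big(\overline{f^{(j)}}\big)\big\},\qquad T_{j,g}=\max_{f\in\mathcal F}\exp\big\{\theta\ell\big(\overline{f\sqcap g^{(j)}}\big)\big\},$$

$$T=\sum_{j\ge0}2^{-j-2}\Big\{\frac{T_j}{E_0T_j}+\sum_g\pi(g)\frac{T_{j,g}}{E_0T_{j,g}}\Big\}.\tag{13}$$

Since $E_0T=1$, it suffices to show that $T\ge\mathcal E/L$ with probability at least $\beta$ under each $f\in\mathcal F$.

On $[1/b,b]$ we have $\log^2x\le L\phi_s(x)$. Lemmas 7.2 and 7.3 therefore give a constant $L_1$ with

$$E_0T_j\le e^{L_1k_j},\qquad E_0T_{j,g}\le k_j^{L_1}\quad\text{if }\nu([g]\cap B_j)\le Ak_j .\tag{14}$$

We next bound the terms of $T$ from below under $f$. Let $v$ lie pointwise between 1 and $f$, and put $c=1-s$. Then

$$\log E_fe^{-c\ell(\bar v)}\le nP\{f(\bar v^{-c}-1)+c(\bar v-1)\}\le-nP\psi(v),$$

where $\psi(x)=x(1-\bar x^{-c})-c(\bar x-1)$. We compare $\psi$ with $sc\phi_s$:

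- on $[1/b,b]$ they are equal;
- for $x>b$, $\psi(x)\ge(s-b^{-c})x$ and $sc\phi_s(x)\le sx$;
- for $x<1/b$, $\psi(x)\ge c(1-1/b)-b^{-s}$ and $sc\phi_s(x)\le c$.

So $\psi\ge\theta sc\phi_s$ if $b$ is large. By Markov's inequality, with probability at least $1-\delta$ under $f$,

$$\theta\ell(\bar v)\ge\theta^2snD_s(v)-L=\nu[v]/\theta-L.\tag{15}$$

Suppose first that $\nu([f]\cap B_j)>(L_1+2)k_j$ for some $j$. Then (14), and (15) with $v=f^{(j)}$, give $T\ge2^{-j}e^{2k_j}/L\ge\mathcal E/L$ with probability at least $1-\delta$.

Otherwise, for every $j$,

$$\sum_g\pi(g)\,\nu\big(([f]\cap[g])\setminus B_j\big)=\int_{[f]\setminus B_j}p\,d\nu\le L\sum_{i\ge j}e^{-k_i}k_{i+1}\le Le^{-k_j/2}.$$

Let $J=J(g)$ be the first $j$ for which both $\nu(([f]\cap[g])\setminus B_j)\le1$ and $\nu([g]\cap B_j)\le Ak_j$. By the last display and Lemma 7.2, $\pi(J>j)\le Le^{-k_j/2}$. So each fixed moment of $k_J$ is at most $k_0^L$.

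Apply (15) to $v=f\sqcap g^{(J)}$ for each $g$. For any deterministic weights on the $g$'s, Markov's inequality shows that, with probability at least $1-2\delta=\beta$, the $g$'s for which (15) fails carry at most half the total weight. With that probability, therefore,

$$T\ge\frac1L\sum_g\pi(g)\,k_J^{-L_1-1}\exp\{\nu([f]\cap[g])/\theta\}.$$

By Hölder's inequality, (12) and the moment bound, the right side is at least $\mathcal E^{1/\theta}k_0^{-L}$. Since $k_0=2+\log\mathcal E$ and $\theta<1$, this is at least $\mathcal E/L$. □

PROOF OF COROLLARY 5.2. Write $c(m)=\operatorname{cap}_1(\mathcal F,m)$ and fix $a>1$. As $s\to1$, $\phi_s/\phi_1\to1$ uniformly on $[0,b]\setminus\{1\}$. Theorem 5.1 thus gives $c(an)/L\le\alpha_n(\mathcal F,\beta)\le Lc(n/a)$. Jensen's inequality gives $c(am)\le c(m)^a$.

Let $\alpha$ be small. If $n>a^2m^*$, then $\alpha_n(\mathcal F,\beta)\le L\alpha^a\le\alpha$. Conversely, $c(a^2n^*)\le(L\alpha)^a\le\alpha$. Hence $m^*/a^2\le n^*\le a^2m^*+1$. Finally, $m^*\ge\log(1/\alpha)/L$ because $\phi_1$ is bounded on $[0,b]$. □

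PROOF OF COROLLARY 5.3. The family is semialgebraic, so its dimension is bounded. Put $\rho(x)=\max(|x-\vartheta|,|x-\vartheta'|)$ and $g=f_\vartheta\sqcap f_{\vartheta'}$. Then $g=1+\gamma n^{-1/2}(\rho^{-1/2}+O(1))$.

Let $1/2\le a\le3/2$. On $\{\rho\le1/n\}$ we have $\phi_a(g)\le L(n\rho)^{-3/4}$, so this region contributes $O(1)$ to $nD_a(g)$. Elsewhere,

$$n\phi_a(g)=\gamma^2/(2\rho)+O(\rho^{-1/2}+n^{-1/2}\rho^{-3/2}).$$

Integrating gives, uniformly in $\vartheta$ and $\vartheta'$,

$$\exp\{a^2nD_a(f_\vartheta\sqcap f_{\vartheta'})\}\asymp\max(|\vartheta-\vartheta'|,1/n)^{-a^2\gamma^2}.$$

By Frostman's theorem ([23], Chapter 8), $\Theta$ carries a probability measure $\mu$ with $\iint|\vartheta-\vartheta'|^{-r}d\mu\,d\mu<\infty$ if $r<\dim_H\Theta$, and carries none if $r>\dim_H\Theta$.

If $\gamma^2<\dim_H\Theta$, choose $t\in(1,3/2]$ with $t^2\gamma^2<\dim_H\Theta$. Discretizing such a measure shows that $\operatorname{cap}_t$ stays bounded away from zero.

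If $\gamma^2>\dim_H\Theta$, choose $s\in[1/2,1)$ with $s^2\gamma^2>\dim_H\Theta$. Then $\operatorname{cap}_s\to0$, since a weak limit of priors with bounded energies would have finite energy of order $s^2\gamma^2$. In both cases the conclusion follows from Theorem 5.1. □
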